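# Wormholes with Mass, Charge and Spin in Einstein-Cartan-Heisenberg Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that four-dimensional Einstein-Cartan gravity, coupled to one classical spinor field and a source-free Maxwell field, has smooth rotating wormhole solutions. They are geodesically complete, have no horizon, and join two asymptotically flat ends of equal positive mass. They carry charge, angular momentum and nonzero torsion. All the field equations are solved, with no freezing of the metric and no thin shells. For a sufficiently light fermion the spinor can be normalized to one particle, and the total angular momentum is then $\hbar/2$.

## I. Introduction

In Einstein-Cartan gravity the torsion is fixed algebraically by the spin of matter, and a Dirac field obeys a cubic equation of Heisenberg type [1]. Dzhunushaliev and Singleton [2] read this as a dynamical equation for torsion and called the resulting theory Einstein-Cartan-Heisenberg gravity. They froze the metric and offered a spherically symmetric spinor as a model of "spin without spin". Their stated goal was a solution of the full theory: a wormhole with mass, charge and spin in the sense of Wheeler [3]. They suggested that five dimensions might be needed.

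Related solutions have since been found without torsion. Stuart [4] proved the existence of spherical Einstein-Dirac solitons, and spinning ones were computed in Ref. [5]. Static Einstein-Dirac-Maxwell wormholes were proposed in Ref. [6], which also anticipated rotating ones with a single spinor. Those static configurations fail the field equations at the throat [7], but smooth asymmetric ones were obtained numerically in Ref. [8]. The closest work to ours is that of Dzhunushaliev and Folomeev [9], who computed asymmetric rotating wormholes numerically. Weinbaum [10] gave numerical evidence against static spherical wormholes supported by neutral positive-frequency spinors alone. Static Einstein-Cartan wormholes with a nonminimally coupled scalar field are known in closed form [11].

Here we prove that the wormhole sought in Ref. [2] exists in four dimensions. To our knowledge this is the first existence proof for a rotating asymptotically flat wormhole supported by a Dirac field, with or without torsion. Unlike those of Ref. [9], our wormholes are symmetric about the throat.

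The geometry, a long $AdS_2\times S^2$ throat between two nearly extremal mouths, is taken from the approximate semiclassical construction of Maldacena, Milekhin and Popov [12]. We replace their Casimir energy by one classical spinor mode and control all corrections, including the nonspherical ones. Lifting equations singular on the axis to higher dimensions, and recovering constraints from the Bianchi identity, are established methods [13, 14].

## II. Einstein-Cartan gravity with spinor and Maxwell fields

We take $G=c=1$, signature $(-+++)$ and $\{\gamma^a,\gamma^b\}=-2\eta^{ab}$. The Cartan equation makes the torsion a fixed nonzero multiple of $\epsilon_{abcd}S^d$, where $S^a=\bar\psi\gamma^a\gamma^5\psi$. Eliminating the torsion gives [1, 2]

$$
L=\frac{\mathcal R-F_{ab}F^{ab}}{16\pi}+\mathrm{Re}(i\bar\psi\gamma^a\nabla_a\psi)-m\bar\psi\psi+\kappa S_aS^a .
$$

Here $\nabla$ and $\mathcal R$ are torsion-free, and $m$ is the inverse Compton length. The value and sign of the numerical constant $\kappa$ will not matter. As in Ref. [2], $\psi$ is a classical field with no electric charge. The field equations are

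$$
\begin{aligned}
&i\gamma^a\nabla_a\psi-m\psi+2\kappa S_a\gamma^a\gamma^5\psi=0,\qquad dF=d{*F}=0,\\
&\mathcal R_{ab}=2F_{ac}F_b{}^c-\tfrac12\eta_{ab}F_{cd}F^{cd}+8\pi\left(T_{ab}-\tfrac12\eta_{ab}T^c{}_c\right),
\end{aligned}\tag{1}
$$

with $T_{ab}=-\mathrm{Re}(i\bar\psi\gamma_{(a}\nabla_{b)}\psi)-\kappa\eta_{ab}S_cS^c$. The conserved spinor charge is $\mathcal N=\int\psi^\dagger\psi\,d\mathrm{vol}$.

**Theorem.** *Let $m>0$, $Q>0$, $\kappa\in\mathbb R$ and $\nu=\sqrt{1+m^2Q^2}$. There is $\varepsilon_0>0$, depending only on $mQ$ and $\kappa$, such that for $0<\varepsilon<\varepsilon_0$ Eqs. (1) have a $C^\infty$ solution on $\mathbb R\times\mathbb R\times S^2$ with the following properties.*

1. *The spacetime is stationary, axisymmetric, symmetric about its throat and geodesically complete. It has no horizon, and causal curves pass from either end to the other.*
2. *Both ends are asymptotically flat, with mass $M=Q(1+O(\varepsilon))$. An electric flux $4\pi Q$ threads the throat.*
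3. *The spinor decays exponentially at both ends, and the torsion is not identically zero.*
4. *The spinor charge is continuous in $\varepsilon$. It and the angular momenta of the two ends satisfy*
$$
\mathcal N=\frac{4\varepsilon Q^2}{2\nu+1}\left(1+O(\varepsilon^{1/3})\right),\qquad J_+=J_-=\frac{\mathcal N}{4}.
$$

The scaling $g\to Q^2g$, $F\to QF$, $\psi\to Q^{-1/2}\psi$, $m\to m/Q$ lets us set $Q=1$. We construct a solution with magnetic flux. The replacement $F\to *F$ preserves Eqs. (1) and makes the flux electric.

## III. Stationary axisymmetric equations

For $x\in\mathbb R$ put

$$
C=\cosh x,\quad \tau=\tanh x,\quad R=1+\varepsilon C,\quad \rho=R'/R,\quad \eth=\partial_\theta+\cot\theta .
$$

We take $F=dA$ and

$$
\begin{aligned}
ds^2&=-N^2dt^2+B^2(dx^2+d\theta^2)+Y^2\sin^2\theta\,(d\varphi-w\,dt)^2,\\
A&=\cos\theta\,d\varphi+a\,dt+Rq\sin\theta\,(d\varphi-w\,dt),\\
Y&=Re^{\lambda},\qquad N=(C/R)e^{u-\lambda},\qquad B=Ye^{\zeta},\qquad \zeta=z\sin\theta .
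\end{aligned}\tag{2}
$$

The unknowns $\Phi=(u,\lambda,q,z,a,w)$ are functions of $(x,\theta)$, even in $x$ and $2\pi$-periodic in $\theta$. The functions $q,z$ are odd in $\theta$ and the others are even. By Appendix B, the metric and $F$ are then regular on the axis $\sin\theta=0$. For $\Phi=0$ and $\varepsilon=0$ the geometry is global $AdS_2\times S^2$.

Frame indices $0,1,2,3$ refer to the coframe $N\,dt$, $B\,dx$, $B\,d\theta$, $Y\sin\theta\,(d\varphi-w\,dt)$. Define the two-component fields

$$
E^\circ=\frac RC\,(a_x,\ a_\theta-w\sin\theta),\qquad V^\circ=\frac{R^2}{C}\sin\theta\,(w_x,\ w_\theta),
$$

$$
E=e^{\lambda-u}(E^\circ-qV^\circ),\qquad V=e^{2\lambda-u}V^\circ,\qquad H=e^{-\lambda}(q_x+\rho q,\ \eth q-1/R).
$$

Then $F_{i0}=E_i/B$ and $F_{i3}=H_i/B$. These fields are unchanged by adding a constant to $a$, and by $(w,a)\to(w+c,\,a-c\cos\theta)$. We use this freedom to set $a=w=0$ at $(x,\theta)=(0,\pi/2)$.

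For the spinor we write $\beta=\gamma^0$ and $\alpha^j=\gamma^0\gamma^j$, and choose

$$
\alpha^1=\sigma_2\otimes\sigma_1,\quad\alpha^2=\sigma_2\otimes\sigma_3,\quad\alpha^3=\sigma_1\otimes1,\quad\beta=\sigma_3\otimes1 .
$$

The matrices $\Sigma^1=-i\alpha^2\alpha^3$ and $\Sigma^2=-i\alpha^3\alpha^1$ are real. Our ansatz is

$$
\psi=\sqrt{\frac{s}{NBY}}\;e^{i(\varphi/2-\omega t)}\chi(x,\theta),\qquad \chi\in\mathbb R^4,\qquad \mathcal P\chi=\chi ,
$$

where $s\ge0$ and $(\mathcal P\chi)(x,\theta)=\beta\Sigma^1\chi(-x,\theta)$. Norms of $\chi$ always mean norms of the spinor $e^{i\varphi/2}\chi$ on the cylinder $\mathbb R\times S^2$. The Heisenberg equation becomes

$$
\Big[D+mB\beta+\frac{e^\zeta-1}{2\sin\theta}\alpha^3+\frac{V_2\Sigma^1-V_1\Sigma^2}{4}-\frac BN\Big(\omega-\frac w2\Big)\Big]\chi
=\frac{2\kappa s}{Ce^{u}}\sum_{j=1,2}(\chi^{\mathsf T}\Sigma^j\chi)\Sigma^j\chi .\tag{3}
$$

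Here $D=-i\alpha^1\partial_x+D_S$ is the Dirac operator of the cylinder, with

$$
D_S=-i\alpha^2(\partial_\theta+\tfrac12\cot\theta)+\frac{\alpha^3}{2\sin\theta}.
$$

Equation (3) is real and invariant under $\mathcal P$.

Apart from the common phase, $\nabla_b\psi$ is real for $b=1,2$ and imaginary for $b=0,3$. The matrix $\gamma^0\gamma_a$ is imaginary for $a=1,2$ and real for $a=0,3$. Hence $T_{0i}=T_{3i}=0$ for $i=1,2$, and the corresponding Einstein equations hold identically.

Let $\Theta_{ab}=8\pi B^2(T_{ab}-\frac12\eta_{ab}T^c{}_c)$. Let $\mathcal E_{ab}$ be $B^2$ times the left side minus the right side of the Einstein equation in (1). From now on $\nabla=(\partial_x,\partial_\theta)$. By Appendix A, the Maxwell equations together with

$$
\mathcal E_{00}=\mathcal E_{33}=\mathcal E_{22}=\mathcal E_{03}=0
$$

are equivalent to

$$
\begin{aligned}
&u_{xx}+2\tau u_x+u_{\theta\theta}+2\cot\theta\,u_\theta+|\nabla u|^2=\Theta_{00}-\Theta_{33},\\[2pt]
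&\lambda_{xx}+\tau\lambda_x+\eth\lambda_\theta+\rho u_x+\cot\theta\,u_\theta+\nabla u\cdot\nabla\lambda\\
&\qquad+|H|^2-R^{-2}+|E|^2+\tfrac12|V|^2=\varepsilon/(CR^2)-\Theta_{33},\\[2pt]
&(\partial_x+\tau-\rho)H_1+\partial_\theta H_2+\nabla(u-\lambda)\cdot H=E\cdot V,\\[2pt]
&\zeta_{xx}+(\tau+u_x)\zeta_x+\zeta_{\theta\theta}-(\cot\theta+u_\theta)\zeta_\theta+u_{\theta\theta}-\cot\theta\,u_\theta\\
&\qquad=-u_\theta^2+4u_\theta\lambda_\theta-2\lambda_\theta^2+V_2^2+\tfrac12V_1^2+2H_1^2+2E_2^2+\Theta_{33}-\Theta_{22},\\[2pt]
&(\partial_x+\rho)E_1+\eth E_2+\nabla\lambda\cdot E=0,\\[2pt]
&(\partial_x+2\rho)V_1+(\partial_\theta+2\cot\theta)V_2+2\nabla\lambda\cdot V-4E\cdot H=2\Theta_{03}.
\end{aligned}\tag{4}
$$

The two constraints $\mathcal E_{11}=\mathcal E_{12}=0$ remain. We shall show that they follow from the single condition

$$
I:=\int(\mathcal E_{00}+\mathcal E_{11})\,\frac{dx\,d\Omega}{C}=0,\tag{5}
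$$

which fixes the amplitude $s$.

## IV. The wormhole solution

Constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$. We use the weighted Hölder norms

$$
|f|_{n,\gamma}=\sup_{x_0}\ (\cosh x_0)^\gamma\,\|f\|_{C^{n,1/2}(|x-x_0|\le1)}.
$$

### A. Spinor in the infinite throat

**Lemma 1.** *Let $\omega_0=-(\nu+\frac12)$. The real, $\mathcal P$-invariant $L^2$ solutions of $(D+m\beta)\chi=\omega_0\chi/C$ are the multiples of one smooth spinor $\chi_0$. Its derivatives of every order are $O(C^{-\nu})$, and it can be normalized so that*

$$
\int|\chi_0|^2d\Omega=C^{-2\nu},\qquad 
\int\chi_0^{\mathsf T}\Big(\frac{\omega_0}{C}-i\alpha^1\partial_x\Big)\chi_0\,d\Omega=-(\nu+1)C^{-2\nu-1}.\tag{6}
$$

*Proof.* At azimuthal number $1/2$, the eigenvalues of $D_S^2$ are $j^2$ with $j=1,2,\dots$, each of multiplicity four. On the $j$th eigenspace, $K=D_S+m\beta$ anticommutes with $\alpha^1$ and has square $\nu_j^2=j^2+m^2$. The equation with frequency $\omega$ therefore splits into two copies of

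$$
f'=(\nu_j+\omega/C)g,\qquad g'=(\nu_j-\omega/C)f,
$$

where $f$ and $g$ are the components with $K=\nu_j$ and $K=-\nu_j$.

An $L^2$ solution of this system is unique up to a factor and is $O(e^{-\nu_j|x|})$. For $\omega\ne0$, the function $y=f+g$ is nonzero and satisfies

$$
-(Cy')'+(\nu_j^2C+\nu_j\sinh x)\,y=\omega^2y/C .
$$

The positive function $y_0=e^{-x/2}C^{-\nu_j-1/2}$ solves this equation with $\omega^2=(\nu_j+\frac12)^2$. Integration by parts gives

$$
\big[\omega^2-(\nu_j+\tfrac12)^2\big]\int\frac{|y|^2}{C}\,dx=\int Cy_0^2\,|(y/y_0)'|^2dx\ge0 .
$$

So only $j=1$ contributes at $\omega=\omega_0$, and there

$$
f=-\sinh(x/2)\,C^{-\nu-1/2},\qquad g=\cosh(x/2)\,C^{-\nu-1/2}.
$$

The complex solution space is thus two-dimensional. The invertible operator $\alpha^1\beta D_S$ preserves it and anticommutes with $\mathcal P$. Hence the $\mathcal P$-invariant part is a line, and it has a real generator.

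Finally, $f^2+g^2=C^{-2\nu}$ and $g^2-f^2=C^{-2\nu-1}$. Together with $-i\alpha^1\partial_x\chi_0=(\omega_0/C-K)\chi_0$, these give (6). ∎

### B. Linear equations for the metric and Maxwell field

Divide the fourth equation of (4) by $\sin\theta$. The system then reads

$$
\mathcal L\Phi=\Big(\Theta_{00}-\Theta_{33},\ \frac{\varepsilon}{CR^2}-\Theta_{33},\ 0,\ \frac{\Theta_{33}-\Theta_{22}}{\sin\theta},\ 0,\ 2\Theta_{03}\Big)+\mathcal Q(\Phi).\tag{7}
$$

Here $\mathcal Q$ is at least quadratic, and the six components of $\mathcal L\Phi$ are

$$
\begin{aligned}
\mathcal L_u&=u_{xx}+2\tau u_x+u_{\theta\theta}+2\cot\theta\,u_\theta,\\
\mathcal L_\lambda&=\lambda_{xx}+\tau\lambda_x+\eth\lambda_\theta-2\lambda/R^{2}-2\eth q/R+\rho u_x+\cot\theta\,u_\theta,\\
\mathcal L_q&=(\partial_x+\tau-\rho)(q_x+\rho q)+\partial_\theta\big(\eth q+(2\lambda-u)/R\big),\\
\mathcal L_z&=z_{xx}+\tau z_x+\partial_\theta\eth z+(u_{\theta\theta}-\cot\theta\,u_\theta)/\sin\theta,\\
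\mathcal L_a&=(\partial_x+\rho)E^\circ_1+\eth E^\circ_2,\\
\mathcal L_w&=(\partial_x+2\rho)V^\circ_1+(\partial_\theta+2\cot\theta)V^\circ_2+4E^\circ_2/R .
\end{aligned}
$$

Sources $f$ are even in $x$. The components $f_q,f_z,f_w$ are odd in $\theta$ and the others are even. Set

$$
\|\Phi\|=|(u,\lambda,q)|_{3,1/3}+|(z,E^\circ,V^\circ)|_{2,1/3},
$$

$$
\|f\|_*=|(f_u,f_\lambda,f_q,f_a,f_w)|_{1,2/3}+|f_z|_{0,2/3}.
$$

Each factor $\cot\theta$ or $1/\sin\theta$ acts on a function vanishing on the axis, so it costs one derivative (Appendix B). Inspection of (4) therefore gives, for small $\Phi$ and $\Phi'$,

$$
\|\mathcal Q(\Phi)-\mathcal Q(\Phi')\|_*\lesssim(\|\Phi\|+\|\Phi'\|)\,\|\Phi-\Phi'\| .\tag{8}
$$

**Lemma 2.** *There is a linear map $\mathcal G$ with $\mathcal L\mathcal Gf=f$ and $\|\mathcal Gf\|\lesssim\varepsilon^{-1/3}\|f\|_*$.*

*Proof.* Let $\|f\|_*=1$. Regard $u$ as a function on $\mathbb R\times S^3$. Regard the other even functions as scalars on $\mathbb R\times S^2$, and the odd ones as vector fields along $\partial_\theta$. The equations below are then elliptic, with uniformly bounded smooth coefficients. Interior estimates [15] convert local $L^2$ or supremum bounds into the required Hölder bounds. We use

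$$
(\partial_x^2+j\tau\partial_x)C^{-\gamma}=-\gamma\big[(j-\gamma)\tau^2+1-\tau^2\big]C^{-\gamma}.\tag{9}
$$

*The functions $u$ and $z$.* By (9), $C^{-2/3}$ is a barrier for $\mathcal L_u$. Solving on increasing finite cylinders and using the maximum principle gives $|u|_{3,2/3}\lesssim1$. The terms in $u$ in the other equations can now be treated as sources. Since $\partial_\theta\eth$ is the spherical Laplacian acting on $ze^{i\varphi}$, the same barrier gives $|z|_{2,2/3}\lesssim1$.

*The functions $\lambda$ and $q$.* Sources of size $C^{-2/3}$ belong to $L^2(C\,dx\,d\Omega)$. Pair the two equations with $(-\lambda,-q)$ in this space. Write $\lambda=\bar\lambda+\tilde\lambda$, where $\bar\lambda$ is the spherical mean. The resulting quadratic form is

$$
\int C\Big[\lambda_x^2+\Big(\lambda_\theta^2-\frac{2\tilde\lambda^2}{R^2}\Big)+\frac{2\bar\lambda^2}{R^2}+(q_x+\rho q)^2+\Big(\eth q+\frac{2\tilde\lambda}{R}\Big)^2\Big]dx\,d\Omega .
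$$

On each sphere, $\int\lambda_\theta^2\ge2\int\tilde\lambda^2$ and $\int(\eth q)^2\ge2\int q^2$. Equation (9) with $j=1$ and $\gamma=\frac12$ gives the Hardy inequality $\int C\lambda_x^2\ge\frac14\int C\lambda^2$. Since $R\ge1$, the form is uniformly coercive in the weighted space $H^1$. The Lax-Milgram theorem gives a solution with $|(\lambda,q)|_{3,1/2}\lesssim1$.

*The functions $a$ and $w$, multipoles $l\ge2$.* Put $\hat a=Ra/C$ and $k=R^2w\sin\theta/C$. Then

$$
E^\circ=(\hat a_x+(\tau-\rho)\hat a,\ \hat a_\theta-k/R),\qquad V^\circ=(k_x+(\tau-2\rho)k,\ k_\theta-k\cot\theta).
$$

The equations preserve the decomposition of $\hat a$ into Legendre polynomials $P_l(\cos\theta)$ and of $k$ into $\partial_\theta P_l$. Pairing them with $(-4\hat a,-k)$ gives the form $\int C(4|E^\circ|^2+|V^\circ|^2)$.

In the $l$th mode, $\int (V_2^\circ)^2d\Omega=(l^2+l-2)\int k^2d\Omega$. For $l\ge2$ the form therefore controls $k$, then $\hat a_\theta$ and $\hat a$, and then the $x$-derivatives. As before, we get $|(\hat a,k)|_{3,1/2}\lesssim1$ for this part of the solution.

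*Multipole $l=0$.* Here $E^\circ_1=R^{-1}\int_0^xRf_a\,dx$. This is $O(R^{-1}+C^{-2/3})$, and $R^{-1}\le(\varepsilon C)^{-1/3}$.

*Multipole $l=1$.* Write the sources as $f_1\cos\theta$ and $f_2\sin\theta$, and put

$$
E^\circ=R^{-1}(p\cos\theta,\,-y\sin\theta),\qquad V^\circ=R^{-2}(j\sin\theta,\,0).
$$

The two equations, and the condition that these fields come from potentials $a,w$, are

$$
p'-2y=Rf_1,\qquad j'-4y=R^2f_2,\qquad y'+(\tau-2\rho)y=p+j/R^2 .
$$

We take $p,j$ odd and $y$ even. Then

$$
\mathcal J:=j-2p=\int_0^x(R^2f_2-2Rf_1)\,dx=O(1+R^2C^{-2/3}),
$$

$$
p''+(\tau-2\rho)p'-2(1+2R^{-2})p=2\mathcal J/R^2+(\partial_x+\tau-2\rho)(Rf_1).
$$

The right side is $O(\varepsilon^{-1/3}RC^{-1/3})$. On $RC^{-1/3}$ the operator on the left acts as multiplication by

$$
\rho'-\tfrac13C^{-2}+(\rho-\tfrac\tau3)(\tfrac{2\tau}3-\rho)-2-4R^{-2}\le1+\tfrac1{36}-2<-\tfrac12 .
$$

The maximum principle gives a solution $p=O(\varepsilon^{-1/3}RC^{-1/3})$, and the same bound follows for $y$. Hence $E^\circ$ and $V^\circ$ are $O(\varepsilon^{-1/3}C^{-1/3})$. The first-order equations bound their derivatives.

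Adding the multipoles and normalizing $a,w$ completes the proof. ∎

### C. The Heisenberg equation

Let $\chi_\varepsilon=e^{-\varepsilon C}\chi_0$. With $h=C^{1/3}$, define

$$
\|f\|_{\mathcal Y}=\|R^3hf\|_{L^2}+\|R^2hf\|_{L^6}+\|Rhf\|_{C^{0,1/2}}+\|hf\|_{C^{1,1/2}},
$$

$$
\|\chi\|_{\mathcal X}=\|R\chi\|_{\mathcal Y}+\|h\chi\|_{C^{2,1/2}} .
$$

**Lemma 3.** *For small $\varepsilon$, $\|\Phi\|$ and $s$, Eq. (3) has a solution $(\chi,\omega)$ with*

$$
\|\chi-\chi_\varepsilon\|_{\mathcal X}+|\omega-\omega_0|\lesssim\varepsilon^{2/3}+\|\Phi\|+s .
$$

*It is Lipschitz in $(\Phi,s)$, uniformly in $\varepsilon$. Moreover $\Theta=s\,\Theta^*$, where $\Theta^*$ is uniformly bounded and Lipschitz in $(\Phi,s)$ in the norm $|\cdot|_{1,5/3}$.*

*Proof.* Let $\mathcal D=D+mR\beta$, which is self-adjoint. We have $D^2\ge1$, $\{D,R\beta\}=-i\alpha^1\beta R'$ and $|R'|\le R$. So in $L^2$

$$
\|\mathcal Dg\|^2\ge\|Dg\|^2+\int(m^2R^2-mR)|g|^2\ge\tfrac12\|Dg\|^2+\tfrac12m^2\|Rg\|^2 .\tag{10}
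$$

Thus $\|\mathcal D^{-1}\|\le\sqrt2$. Conjugation by $h$ changes $\mathcal D$ by an operator of norm $\frac13<1/\sqrt2$. Hence $\mathcal D$ is also invertible with the weight $h$, and (10) holds there with other constants.

On real, $\mathcal P$-invariant spinors $\eta$ orthogonal to $\chi_0/C$, and numbers $\varpi$, consider

$$
\mathcal A(\eta,\varpi)=(\mathcal D-\omega_0/C)\eta-\varpi\chi_\varepsilon/C .
$$

This operator has index zero, because multiplication by $1/C$ is relatively compact. We claim that

$$
\|h\eta\|_{L^2}+|\varpi|\lesssim\|h\mathcal A(\eta,\varpi)\|_{L^2}
$$

for small $\varepsilon$. Otherwise there is a sequence with $\varepsilon\to0$ along which the left side equals $1$ and the right side tends to $0$. By (10), a subsequence converges in $L^2_{\rm loc}$ to an $H^1$ solution of

$$
(D+m\beta-\omega_0/C)\eta=\varpi\chi_0/C .
$$

Pairing with $\chi_0$ gives $\varpi=0$. Lemma 1 and orthogonality then give $\eta=0$. So $h\eta/C\to0$ in $L^2$ along the subsequence, and the weighted form of (10) gives $h\eta\to0$. This contradiction proves the claim, so $\mathcal A$ is invertible.

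Next apply (10) to $g=h\min(R,n)^3\eta$. The error terms are bounded by a constant times $\|g\|_{L^2}+|\varpi|$. Where $R$ is large, $g$ is absorbed by $Rg$, and elsewhere it is bounded by a multiple of $h\eta$. Letting $n\to\infty$ bounds $R^4h\eta$ in $L^2$.

We now use the interior estimates for $D$ four times, treating $mR\beta\eta$ as a source. They give successively the $L^6$, $C^{0,1/2}$, $C^{1,1/2}$ and $C^{2,1/2}$ bounds, each at the cost of one power of $R$. Therefore

$$
\|\eta\|_{\mathcal X}+|\varpi|\lesssim\|\mathcal A(\eta,\varpi)\|_{\mathcal Y}.
$$

For $\chi=\chi_\varepsilon+\eta$ and $\omega=\omega_0+\varpi$, Eq. (3) is

$$
\mathcal A(\eta,\varpi)=-(\mathcal D-\omega_0/C)\chi_\varepsilon+\varpi\eta/C-\mathcal U\chi+\text{(right side of (3))},
$$

where

$$
\mathcal U=m(B-R)\beta+\frac{e^\zeta-1}{2\sin\theta}\alpha^3+\frac{V_2\Sigma^1-V_1\Sigma^2}{4}+\frac{Bw}{2N}-\omega\Big(\frac BN-\frac1C\Big).
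$$

The first term on the right is $O(\varepsilon C^{1-\nu}e^{-\varepsilon C})$. Since $\nu>1$, its $\mathcal Y$-norm is $O(\varepsilon^{2/3})$.

Integrating the bound on $V^\circ$ gives $|w|\lesssim\|\Phi\|\min(C,1/\varepsilon)^{2/3}$. Hence $R^2|w|/C\lesssim R\|\Phi\|$, and the same holds for derivatives. Also $(R^2-1)/C=\varepsilon(R+1)$. It follows that $\mathcal U/R$ has $C^{1,1/2}$ norm $O(\varepsilon+\|\Phi\|)$ and is Lipschitz in $\Phi$. The cubic term is $O(s\|\chi\|_{\mathcal X}^3)$ in $\mathcal Y$. The contraction principle now gives $(\chi,\omega)$, with the stated bound and Lipschitz dependence.

Finally, $\Theta$ is $s/C$ times a sum of terms of three types: $\chi\,\partial\chi$, $R\chi\chi$ and $s\chi^4/C$. Here $\partial$ is the covariant derivative of the cylinder. The coefficients are bounded in $C^{1,1/2}$ and Lipschitz in $(\Phi,\omega)$. The $\mathcal X$-norm gives the last assertion. ∎

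### D. The nonlinear solution

By Eq. (A1) of Appendix A, with $\sigma=2\lambda+\zeta$,

$$
\mathcal E_{00}+\mathcal E_{11}=-\frac{2\varepsilon}{CR}-C\Big(\frac{\sigma_x}{C}\Big)_x+\eth\,(u-\sigma)_\theta-\Theta_{00}-\Theta_{11}+\cdots .
$$

The dots stand for quadratic terms, and for linear terms multiplied by $\rho$. The second and third terms integrate to zero in (5), and $|\rho|/C\le\varepsilon$.

By Lemma 3 and Eq. (6), to leading order,

$$
\int(\Theta_{00}+\Theta_{11})\frac{dx\,d\Omega}{C}=-8\pi s(\nu+1)\int C^{-2\nu-3}dx=-4\pi(2\nu+1)c_\nu s,
$$

where $c_\nu=\int C^{-2\nu-1}dx$. Consequently

$$
I=-16\pi\varepsilon+4\pi(2\nu+1)c_\nu s+I_1,\tag{11}
$$

$$
|I_1|\lesssim\varepsilon^2+\varepsilon\|\Phi\|+\|\Phi\|^2+s(\varepsilon^{2/3}+\|\Phi\|+s).
$$

Put $s_0=4\varepsilon/[(2\nu+1)c_\nu]$, and consider the closed set

$$
\|\Phi\|\le K_0\varepsilon^{2/3},\qquad 0\le s\le2s_0 .
$$

On this set $I_1=O(\varepsilon^{4/3})$, and the same term-by-term estimates show that its Lipschitz constants in $\Phi$ and $s$ are $O(\varepsilon^{2/3})$. With $\chi$ supplied by Lemma 3, define the map

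$$
\Phi\mapsto\mathcal G\big[\text{right side of (7)}\big],\qquad s\mapsto s_0-\frac{I_1}{4\pi(2\nu+1)c_\nu}.
$$

The source in (7) is admissible, because an axisymmetric tensor has $\Theta_{22}=\Theta_{33}$ on the axis. By (8) and Lemmas 2 and 3, the new $\Phi$ has norm at most $c\,\varepsilon^{-1/3}(\varepsilon+K_0^2\varepsilon^{4/3})$, with $c$ independent of $K_0$. So for $K_0=2c$ and small $\varepsilon$ the set is mapped into itself.

In the distance $\|\Phi-\Phi'\|+\varepsilon^{-1/2}|s-s'|$, the map has Lipschitz constant $O(\varepsilon^{1/6})$. Its fixed point solves (3), (4) and (5), with

$$
\|\Phi\|\lesssim\varepsilon^{2/3},\qquad s=s_0\big(1+O(\varepsilon^{1/3})\big).\tag{12}
$$

As $\varepsilon'\to\varepsilon>0$, the ratio $R_{\varepsilon'}/R_\varepsilon$ tends to $1$ uniformly, with all derivatives. The norms are therefore locally equivalent, and all the operators above are continuous in $\varepsilon$. So is the fixed point.

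*Smoothness.* Derivatives of $\zeta$ enter the spin connection only through its components $\omega_{i12}$, with $i=1,2$. The connection enters $T_{ab}$ only through totally antisymmetric products of three gamma matrices. Hence $\Theta$ contains $z$ but no derivative of $z$.

Suppose that locally $u,\lambda,q,a,w\sin\theta\in C^{n+1,1/2}$ and $z,\chi\in C^{n,1/2}$. This holds for $n=2$. Then (3) gives $\chi\in C^{n+1,1/2}$, so $\Theta\in C^{n,1/2}$. The equations for $u,\lambda,q,w,a,z$, taken in this order, each gain one derivative. By induction the solution is $C^\infty$.

### E. The remaining Einstein equations

**Lemma 4.** *For small $\varepsilon$ the fixed point satisfies $\mathcal E_{11}=\mathcal E_{12}=0$.*

*Proof.* The Heisenberg and Maxwell equations hold, so the total energy-momentum tensor is conserved. Put $\xi=\frac12\mathcal E_{11}$ and $b=\mathcal E_{12}$. The Bianchi identity (A3) reads

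$$
\xi_x+2\tau\xi+\eth b=g_1,\qquad b_x+\tau b-\xi_\theta=g_2,
$$

where $g_1=-2u_x\xi-u_\theta b$ and $g_2=-u_xb$. By (A1) and (A2), $\xi$ and $b$ are $O(C^{-1/3})$. They therefore lie in $L^2(C^{1/2}dx\,d\Omega)$, whose norm we use in this proof.

Expand $\xi,g_1$ in the normalized $P_l$, and $b,g_2$ in the normalized $\partial_\theta P_l$. For $l\ge1$,

$$
(C^{1/2}\xi_lb_l)'=C^{1/2}\Big[\sqrt{l(l+1)}\,(\xi_l^2+b_l^2)-\tfrac52\tau\xi_lb_l+g_{1l}b_l+g_{2l}\xi_l\Big].
$$

The left side integrates to zero. Since $\sqrt2>\frac54$, we obtain $\|(\xi_l,b_l)\|\le7\|(g_{1l},g_{2l})\|$.

For $l=0$ there is no $b$ component, and

$$
\xi_0=C^{-2}\Big(c+\int_0^xC^2g_{10}\,dx\Big).
$$

The integral term is a bounded operator on $g_{10}$ by Young's inequality. Condition (5) says that $\int\xi_0\,dx/C=0$, which gives $|c|\lesssim\|g_{10}\|$.

Summing over $l$ yields

$$
\|(\xi,b)\|\lesssim\|(g_1,g_2)\|\lesssim\varepsilon^{2/3}\|(\xi,b)\| ,
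$$

so $\xi=b=0$. ∎

All of Eqs. (1) now hold.

### F. Mass, charge and spin

By symmetry it is enough to consider $x>0$. Let $r=\varepsilon e^x/2$. For $r\ge1$, Eq. (12) shows that $u,\lambda,q,z,E^\circ,V^\circ$ are $O(\varepsilon r^{-1/3})$.

Integrating $V^\circ$ and $E^\circ$ shows that $w$ tends to a constant $w_\infty$, and that $a+w_\infty\cos\theta$ tends to a constant $a_\infty$. Define $k$ and $\hat a$ as in Lemma 2, but from $w-w_\infty$ and $a+w_\infty\cos\theta-a_\infty$. These are also $O(\varepsilon r^{-1/3})$.

Up to coefficients of size $O(1/r)$, the operator $\mathcal L_u$ is $r^2\Delta_{\mathbb R^4}$. Up to such coefficients and the terms in $u$, the other five operators are $r^2\Delta_{\mathbb R^3}$ acting on

$$
\lambda,\quad qe^{i\varphi},\quad ze^{i\varphi},\quad\hat a,\quad ke^{i\varphi}.
$$

We use the standard exterior estimate for $f\to0$ with $r^2\Delta_{\mathbb R^d}f=O(r^{-\gamma})$. It gives $f=O(r^{-\gamma})$ if $0<\gamma<d-2$, and $f=cr^{2-d}+O(r^{-\gamma})$ if $d-2<\gamma<d-1$. Derivatives obey the corresponding Schauder bounds.

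Apply this to (7) with $\gamma=\frac23$ and then with $\gamma=\frac43$, each time treating $u$ first. Functions proportional to $e^{i\varphi}$ have no monopole. The monopole of $\hat a$ also vanishes, because the flux $\int YE_1d\Omega$ is both constant and odd in $x$. Thus

$$
\lambda=c/r+O(r^{-4/3}),\qquad u,\,q,\,z,\,\hat a,\,k=O(r^{-4/3}),\qquad c=O(\varepsilon).
$$

*Mass and charge.* In the coordinates $\tilde t=t/\varepsilon$ and $\tilde\varphi=\varphi-w_\infty t$,

$$
ds^2=-\Big(1-\frac{2M}r\Big)d\tilde t^{\,2}+\Big(1+\frac{2M}r\Big)(dr^2+r^2d\tilde\Omega^2)+O(r^{-4/3}),\qquad M=1+c .
$$

The error is measured in asymptotically Cartesian components. By (2), the magnetic flux through every sphere has magnitude $4\pi$. This proves part 2.

*Spinor and torsion.* For large $x$, Eq. (3) gives $|\mathcal D\chi|\le\frac14mR|\chi|$. Apply (10) to $\chi\exp(\min(mR/4,n))$, cut off at a fixed large $x$, and let $n\to\infty$. With the interior estimates, this gives exponential decay in $r$.

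At $x=0$ we have $K\chi_0=-\nu\chi_0$. Since $\{K,\beta\}=2m$, it follows that $\int\chi_0^{\mathsf T}\beta\chi_0\,d\Omega=-m/\nu\ne0$ there. Hence $\bar\psi\psi\ne0$ somewhere on the throat for small $\varepsilon$. The Fierz identity

$$
|S_aS^a|=(\bar\psi\psi)^2+|\bar\psi\gamma^5\psi|^2
$$

shows that the torsion is nonzero at such a point. This proves part 3.

*Angular momentum.* By Lemma 3,

$$
\mathcal N=s\int\frac BN|\chi|^2dx\,d\Omega=sc_\nu\big(1+O(\varepsilon^{2/3})\big),
$$

and (12) gives the stated value.

Put $e^U=Y\sin\theta$ and $\Psi=\cos\theta+Rq\sin\theta$. The last two equations of (4) combine to

$$
\nabla\cdot\big(e^{2U}V-4\Psi e^UE\big)=2e^{2U}\Theta_{03}=-16\pi B^2e^{2U}T^{03}.\tag{13}
$$

The quantity $-B^2e^{2U}T^{03}$ is the variational derivative of the spinor action with respect to $w$. By (3), that action contains $w$ only through $\omega-w/2$ and $V$. Therefore

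$$
B^2e^{2U}T^{03}=\tfrac12s\,(B/N)|\chi|^2\sin\theta+\text{a divergence}.
$$

The divergence has no flux through the axis, through $x=0$, or at infinity.

Integrate (13) over $x>0$. The flux on the left vanishes at $x=0$ by symmetry, and its electromagnetic part is $O(r^{-1/3})$ at infinity. The Komar angular momentum, which equals the ADM value on an axisymmetric slice, is thus

$$
J_+=-\frac1{16\pi}\lim_{x\to\infty}\int e^{2U}V_1\,d\theta\,d\varphi=\frac{\mathcal N}{4}.
$$

Reflection gives $J_-=J_+$. This proves part 4.

*Completeness.* For fixed $\varepsilon$, the lapse $N$ lies between positive constants, and both $w$ and $Y(w-w_\infty)$ are bounded. Along a geodesic, $p_t$ and $p_\varphi$ are conserved, so $\dot t=-(p_t+wp_\varphi)/N^2$ is bounded. The constancy of the norm of the tangent then bounds the spatial speed in the coordinates $(x,\theta,\tilde\varphi)$. The spatial metric is complete, so the geodesic is complete. Since the torsion is totally antisymmetric, the same holds for autoparallels.

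Finally, the null curves with $d\theta=0$, $d\varphi=w\,dt$ and $B\,dx=\pm N\,dt$ pass through every point and run from one end to the other. This proves part 1 and completes the proof of the Theorem. ∎

## V. Physical discussion

The charge of these solutions is flux trapped by the topology, as in Wheeler's model. Their angular momentum is carried by the spinor that determines the torsion. Mass, charge and spin thus coexist in one regular solution, and a fifth dimension is not needed.

The spin can take its quantum value. By part 4, $\mathcal N/Q^2$ takes every value in some interval $(0,n_0)$, where $n_0$ depends only on $mQ$ and $\kappa$. Choose $Q=1/m$. The one-particle condition $\mathcal N=\hbar$ can then be met whenever $\hbar m^2<n_0$, that is, whenever the fermion mass is below a fixed fraction of the Planck mass. In that case

$$
J_++J_-=\hbar/2 .
$$

We have not computed this fraction.

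The throat is held open by the negative null energy in Eq. (6), and torsion enters as a small correction. Since $\kappa=0$ is allowed, the Theorem also covers Einstein-Dirac-Maxwell theory.

The spinor has negative frequency in the frame rotating with the throat. Our result therefore concerns the classical field theory, and does not conflict with the positive-frequency obstructions of Ref. [10]. We make no claim about a quantized spinor field. Nor do we address stability; static wormholes of a related kind have been found to collapse in numerical evolutions [16].

Positive frequency is not an option for the frozen-metric model of Ref. [2] either. Its radial equations are

$$
g'+\frac{2g}r=(m_*-\omega)f,\qquad f'=(m_*+\omega)g,\qquad m_*=m+12l_{Pl}^2(f^2-g^2).
$$

Let $0<\omega\le m$, $f(0)>0$ and $g(0)=0$. Then $f$ and $g$ are positive for small $r>0$, and while they remain so,

$$
(f^2-g^2)'=4\omega fg+4g^2/r>0 .
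$$

Hence $m_*>\omega$, and both $f$ and $r^2g$ keep increasing. No such solution decays. This includes the case $\omega=m$, proposed in Ref. [2] as the one of finite energy.

## Appendix A: Curvature and Maxwell field

Let $\mu=\ln B$, $n=\ln N$, $U=\ln(Y\sin\theta)$ and $W=Ne^U=Ce^u\sin\theta$. Then $V=e^U\nabla w/N$. With $i,j\in\{1,2\}$, the Ricci components of a metric of the form (2) are [17]

$$
\begin{aligned}
B^2\mathcal R_{00}&=W^{-1}\nabla\cdot(W\nabla n)-\tfrac12|V|^2,\\
B^2\mathcal R_{33}&=-W^{-1}\nabla\cdot(W\nabla U)-\tfrac12|V|^2,\\
B^2\mathcal R_{03}&=\tfrac12e^{-2U}\nabla\cdot(e^{2U}V),\\
B^2\mathcal R_{ij}&=-\delta_{ij}\nabla^2\mu-(\ln W)_{;ij}-n_in_j-U_iU_j+\tfrac12V_iV_j ,
\end{aligned}
$$

where $f_{;ij}=f_{ij}-\mu_if_j-\mu_jf_i+\delta_{ij}\nabla\mu\cdot\nabla f$.

The Maxwell term in (1), multiplied by $B^2$, has $00$ and $33$ components $|E|^2+|H|^2$, and $03$ component $2E\cdot H$. Its $ij$ components are

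$$
2(H_iH_j-E_iE_j)-\delta_{ij}(|H|^2-|E|^2).
$$

The Maxwell equations are $\nabla\cdot(NH)=NE\cdot V$ and $\nabla\cdot(e^UE)=0$.

The six lines of (4) are, in order, $\mathcal E_{00}-\mathcal E_{33}=0$, $\mathcal E_{33}=0$, the first Maxwell equation, $\mathcal E_{22}-\mathcal E_{33}=0$, the second Maxwell equation, and $\mathcal E_{03}=0$. The second line uses

$$
\rho'+\tau\rho-1+R^{-2}=-\varepsilon/(CR^2).
$$

The remaining components are

$$
\begin{aligned}
\mathcal E_{00}+\mathcal E_{11}={}&-(\mu+U)_{xx}+n_x(\mu+U)_x+U_x\zeta_x+(\eth+u_\theta)(n-\mu)_\theta\\
&-\tfrac12V_2^2-2H_1^2-2E_2^2-\Theta_{00}-\Theta_{11},
\end{aligned}\tag{A1}
$$

$$
\begin{aligned}
\mathcal E_{12}={}&-u_{x\theta}+z_x\cos\theta+\mu_xu_\theta+\mu_\theta(\tau+u_x)-n_xn_\theta-U_x\lambda_\theta\\
&+\tfrac12V_1V_2-2H_1H_2+2E_1E_2-\Theta_{12}.
\end{aligned}\tag{A2}
$$

When $\mathcal E_{11}$ and $\mathcal E_{12}$ are the only nonzero components, the contracted Bianchi identity is

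$$
\sum_i\partial_i(W\mathcal E_{ij})=\tfrac12W\partial_j\mathcal E_{11}.\tag{A3}
$$

## Appendix B: Regularity on the axis

We use two facts about functions $f(x,\theta)$ that are $2\pi$-periodic in $\theta$.

First, if $f$ vanishes on the axis, then $\|f/\sin\theta\|_{C^{n,1/2}}\lesssim\|f\|_{C^{n+1,1/2}}$. This follows from $f/\theta=\int_0^1f_\theta(x,t\theta)\,dt$ and its analogue at $\theta=\pi$.

Second, an even $f$ has the same $C^{n,1/2}$ norm, up to constants, as the corresponding function on $\mathbb R\times S^2$ or $\mathbb R\times S^3$. An odd $f$ has the same norm, up to constants, as $fe^{i\varphi}$ or the vector field $f\partial_\theta$ on $\mathbb R\times S^2$.

One direction is restriction to a meridian circle. For the other, use normal coordinates $y$ at a pole, so that $\theta=|y|$. On a ball at distance $d$ from the axis, subtract the degree-$n$ Taylor polynomial of $f$ at the nearest axis point. By parity, this polynomial lifts to a polynomial in $(x,y)$. The $j$th derivatives of the remainder are $O(d^{n+1/2-j})$, while those of $|y|$ and $y/|y|$ are $O(d^{1-j})$ and $O(d^{-j})$. So the lifted remainder has a bounded $C^{n,1/2}$ seminorm on balls of radius at most $d/2$. On a ball of larger radius $\varrho$ it is $O(\varrho^{n+1/2})$. Campanato's characterization of Hölder spaces by polynomial approximation gives the claim.

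In particular, $(e^{2\zeta}-1)\,d\theta^2$ is the product of $\sin\theta\,d\theta$ with an odd function times $d\theta$. It is therefore a regular tensor, and the metric (2) has no conical singularity.
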